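\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\Rec}{\operatorname{rec}}

\title{Tight Width-Dependent Bounds on the Number of Stable Matchings,\\ and a $2.3^n$ Bound Without Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Knuth's question of how many stable matchings an instance with $n$ men and $n$ women can have. Kawarabayashi, Wada, and Yoneda recently proved the upper bound $2.999^n$ and conjectured the bound $2.3^n$.

We strengthen their theorem by finding how the answer depends on the shape of the rotation poset. If this poset has width $\omega$ and every rotation has length at least $\ell$, there are at most $(12n^2/(\ell\omega^2))^{\omega}$ stable matchings. For all feasible $n$, $\omega$, and $\ell$, this is optimal apart from the constant $12$. We also prove the conjectured bound $2.3^n$ for every instance with no rotation of length two, and for every instance with $\omega\le n/7$. For unrestricted instances the argument gives $2.9^n$, and the conjecture remains open.

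All of the upper bounds come from one double-counting inequality for a random antichain of rotations. We use it to bound the expected size of the antichain, and then integrate.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

In the \emph{stable matching problem}, each of $n$ men ranks $n$ women in strict order, and each woman ranks the men. A perfect matching is \emph{stable} unless some man and woman would both rather be with each other than with their partners. By the theorem of Gale and Shapley~\cite{GS62}, the set $\Omega$ of stable matchings is never empty. This paper is about how large $\Omega$ can be.

\subsection{Research Background}

One can move between stable matchings by \emph{rotations}, which are cyclic exchanges of partners. The \emph{length} of a rotation is the number of men in it, and a rotation of length two is a \emph{swap}. Irving and Leather~\cite{IL86} showed that the rotations form a poset whose downsets correspond to the stable matchings. The \emph{width} $\omega$ of this poset is the size of its largest antichain. Equivalently, it is the largest number of rotations that are \emph{exposed}, that is, immediately available, in a single stable matching. If all rotations have length at least $\ell$, then $\omega\le n/\ell$.

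\subsection{Maximum Number of Stable Matchings}

Knuth~\cite{Knu76} asked for the maximum $f(n)$ of $|\Omega|$ over all instances with $n$ men and $n$ women.

\paragraph{Asymptotic bounds.} The construction of Irving and Leather~\cite{IL86}, extended to all $n$ by Thurber~\cite{Thu02}, gives $f(n)\ge 2.28^n/\operatorname{poly}(n)$. The first exponential upper bound, $2^{17n}$, is due to Karlin, Oveis Gharan, and Weber~\cite{KOW18}. Palmer and P\'alv\"olgyi~\cite{PP22} introduced an entropy argument and stated the base $3.55$; the recalculation in~\cite{KWY26} puts the base given by that argument at about $4.01$. In 2026, Xu~\cite{Xu26} obtained $f(n)<3.3248^n$, and Kawarabayashi, Wada, and Yoneda~\cite{KWY26} obtained $f(n)<2.999^n$. The latter authors conjectured that $f(n)<2.3^n$.

\paragraph{Bounds with other parameters.} Xu~\cite{Xu26} also proved the sharp bound $2^{m/4}$, where $m$ counts the pairs that occur in some stable matching. Cheng and Rosenbaum~\cite{CR20} count stable matchings efficiently when the Hasse diagram of the rotation poset has small pathwidth. For the width, Dilworth's theorem gives an elementary estimate. There are fewer than $n^2/\ell$ rotations and they can be split into $\omega$ chains, so
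\begin{equation}\label{eq:dilworth}
|\Omega|\le\Bigl(1+\frac{n^2}{\ell\omega}\Bigr)^{\omega}.
\end{equation}
For $\ell=2$ and $\omega\ge n/\log n$, neither \eqref{eq:dilworth} nor $2.999^n$ is subexponential in $n$.

\subsection{Our Contributions}

Our main result replaces $\omega$ by $\omega^2$ in the denominator of \eqref{eq:dilworth}. Throughout, $\ell\ge2$ is an integer. The choice $\ell=2$ puts no restriction on the instance.

\begin{theorem}\label{thm:main}
Consider an instance with $n$ men and $n$ women in which every rotation has length at least $\ell$. For every real $k$ with $0<k\le n/\ell$, the number of stable matchings with at most $k$ exposed rotations is at most $(12n^2/(\ell k^2))^k$. In particular, if the rotation poset has width $\omega\ge1$, then
\[
|\Omega|\le\Bigl(\frac{12\,n^2}{\ell\,\omega^2}\Bigr)^{\omega}.
\]
\end{theorem}

Only the constant $12$ can be improved, and this is so over the whole range of the parameters.

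\begin{theorem}\label{thm:lower}
Let $n$, $\omega\ge1$, and $\ell\ge2$ be integers with $\omega\ell\le n$. There is an instance with $n$ men and $n$ women whose rotation poset has width $\omega$, whose rotations all have length at least $\ell$, and for which
\[
|\Omega|\ge\Bigl(\frac{n^2}{18\,\ell\,\omega^2}\Bigr)^{\omega}.
\]
\end{theorem}

The two theorems determine the maximum of $\log|\Omega|$ asymptotically in two regimes.

\begin{corollary}\label{cor:asymptotic}
If $\omega=o(n)$, the maximum of $\log|\Omega|$ over instances of width $\omega$ is $(2+o(1))\,\omega\log(n/\omega)$. If $\ell\to\infty$ and $\ell=o(n)$, the maximum of $\log|\Omega|$ over instances with no rotation shorter than $\ell$ is $(1+o(1))(n/\ell)\log\ell$.
\end{corollary}

In both regimes, Gusfield's $O(n^2+n|\Omega|)$-time algorithm~\cite{Gus87} therefore lists all stable matchings in time $2^{o(n)}$. A more careful use of our method improves the base $2.999$ and settles two cases of the conjecture in~\cite{KWY26}.

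\begin{theorem}\label{thm:constants}
Every instance with $n\ge1$ men and $n$ women satisfies $|\Omega|<2.9^n$. If the instance has no swap, or if its rotation poset has width at most $n/7$, then $|\Omega|<2.3^n$.
\end{theorem}

For example, the conjecture holds whenever no two men have two stable partners in common. We do not prove it for all instances.

\subsection{Technical Overview}

\paragraph{Random antichains.} The arguments in~\cite{PP22,KWY26,Xu26} reveal a uniformly random stable matching one participant at a time. We use the occupancy method of Davies, Jenssen, Perkins, and Roberts~\cite{DJPR17} instead. Give weight $z^k$ to a stable matching with $k$ exposed rotations, and let $Z(z)$ be the total weight. The expected number of exposed rotations is $zZ'(z)/Z(z)$, so a bound on this expectation can be integrated to a bound on $Z$.

\paragraph{Hooks (Section~\ref{sec:hooks}).} The exposed rotations form an antichain $A$. Its expected size is $z$ times the expected number of \emph{free} rotations, those that could be added to $A$. Suppose that a woman has many free rotations. They bring her distinct partners, and adding an early one to $A$ shortens the free chains of all her later partners. We record each such event as a \emph{hook}. On the other hand, at most one member of an antichain can be solely responsible for the upper end of a given free chain. Comparing the two counts shows that free chains are short on average. This gives Theorem~\ref{thm:main}.

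Participant chains, and the fact that a participant never returns to a partner, are used in all of~\cite{KOW18,PP22,KWY26,Xu26}. Adding or deleting exposed rotations to compare stable matchings also appears, for the uniform distribution, in the pointed bijection of~\cite{KWY26} and the deletion argument of~\cite{Xu26}.

\paragraph{The bases $2.9$ and $2.3$ (Section~\ref{sec:constants}).} Two observations improve the constants. Hooks from one rotation reach a given participant at different positions of his or her chain. Also, the hooks that return to the rotation they started from can be charged to the forward and backward directions jointly.

\section{Preliminaries}\label{sec:prelim}

A \emph{participant} is a man or a woman. Logarithms are natural.

\subsection{Rotations in Stable Matching}

A rotation $\rho$ of length $r\ge2$ involves distinct men $m_1,\dots,m_r$ and distinct women $w_1,\dots,w_r$. We number them so that eliminating $\rho$ \emph{breaks} the pairs $(m_{i+1},w_i)$ and \emph{creates} the pairs $(m_i,w_i)$, with indices modulo $r$. We fix one such numbering for each rotation. Let $(\mathcal R,\preceq)$ be the rotation poset.

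\begin{theorem}[Standard facts~\cite{IL86,GI89}]\label{thm:facts}
The following statements hold.
\begin{enumerate}
\item[(i)] Eliminating the rotations of a downset $D$ of $\mathcal R$ from the man-optimal stable matching gives a bijection from downsets to stable matchings. The rotations exposed in the resulting matching are the minimal elements of $\mathcal R\setminus D$.
\item[(ii)] The rotations involving a fixed participant form a chain. Along this chain, the partner of a man becomes strictly worse and the partner of a woman becomes strictly better.
\item[(iii)] If a pair belongs to some stable matching but not to the stable matching $\mu$, then exactly one of its two members prefers the other to his or her partner in $\mu$.
\end{enumerate}
\end{theorem}

By (i), taking the set of exposed rotations is a bijection from $\Omega$ to the antichains of $\mathcal R$. By (ii), the members of an antichain have no participant in common. Part (ii) also gives the \emph{no-return property}: a pair is created by at most one rotation, is broken by at most one rotation, and is never created after it has been broken.

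\subsection{Random Antichains}

For $z>0$, let $Z(z)=\sum_A z^{|A|}$, where $A$ ranges over the antichains of $\mathcal R$, including the empty one. Thus $Z(1)=|\Omega|$. Expectations below refer to the random antichain that equals $A$ with probability $z^{|A|}/Z(z)$. Put $\alpha(z)=\EE|A|/n$.

\begin{definition}[Free rotations]
A rotation is \emph{free} for an antichain $A$ if it lies outside $A$ and is incomparable with all members of $A$. Let $F(A)$ be the set of these rotations.
\end{definition}

\begin{lemma}\label{lem:occupancy}
We have $\EE|A|=z\,\EE|F(A)|$ and
\[
\log Z(z)=n\int_0^z\frac{\alpha(t)}{t}\,dt.
\]
\end{lemma}

\begin{proof}
The map $(A,\rho)\mapsto(A\cup\{\rho\},\rho)$ is a bijection from antichains with a chosen free rotation to antichains with a chosen member, and it multiplies the weight by $z$. This proves the first identity. The second follows from $\EE|A|=zZ'(z)/Z(z)$ and $Z(0)=1$.
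\end{proof}

\section{A Framework for the Upper Bounds: Hooks}\label{sec:hooks}

In this section, fix $z>0$ and assume that every rotation has length at least $\ell$.

\subsection{Weights}

We first introduce the weights that hooks will carry. Fix $d\in\{1,\ell\}$ and put $y=dz/\ell$. For integers $i,x\ge0$, define
\begin{equation}\label{eq:weights}
h(i)=\sum_{k\ge0}\prod_{j=0}^{k}\frac{1}{1+y(i+dj)},\qquad g(i)=d\,h(i),\qquad G(x)=\sum_{i=0}^{d-1}h(x+i),\qquad K=G(0).
\end{equation}

\begin{lemma}[Properties of the weights]\label{lem:weights}
Let $N=1/(yd)$ and $\varphi(r)=r-1+e^{-r}$.
\begin{enumerate}
\item[(i)] $\displaystyle h(i)=N\int_0^1(1-t)^{N+i/d-1}e^{Nt}\,dt=N\int_0^\infty e^{-ir/d-N\varphi(r)}\,dr$.
\item[(ii)] The sequence $g$ is positive, decreasing, and convex, and $\sum_{i=0}^{\ell-1}g(x+i)\le\ell\,G(x)$, with equality if $d=\ell$.
\item[(iii)] For every integer $L\ge0$, we have $\displaystyle L+G(L)-\frac z\ell\sum_{i=0}^{L-1}i\,g(i)=K$.
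\end{enumerate}
\end{lemma}

\begin{proof}
Expand $e^{Nt}$ in the first integral. By the beta integral, the $k$th term contributes $N^{k+1}/\prod_{j=0}^k(N+i/d+j)$, which is the $k$th term of $h(i)$. The substitution $1-t=e^{-r}$ gives the second integral. This proves (i), and (ii) follows from the second integral and the definition of $G$.

The series for $h$ gives
\begin{equation}\label{eq:recurrence}
(1+yi)\,h(i)=1+h(i+d).
\end{equation}
Hence $G(i+1)-G(i)=h(i+d)-h(i)=(z/\ell)\,i\,g(i)-1$. Summing over $i<L$ gives (iii).
\end{proof}

\subsection{Marks and Hooks}

We work in the \emph{forward} direction. The backward direction is described at the end of the section.

\begin{definition}[Marks and ranks]
In each rotation, the created pairs $(m_1,w_1),\dots,(m_\ell,w_\ell)$ and their $2\ell$ members are \emph{marked}. For an antichain $A$ and a participant $a$, let $F_a(A)$ be the chain of free rotations in which $a$ is marked, and let $L_a(A)=|F_a(A)|$. The \emph{rank} of $\tau$ in $F_a(A)$ is the number of members of this chain strictly below $\tau$.
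\end{definition}

Note that $\sum_aL_a(A)=2\ell|F(A)|$, and that $L_a(A)=0$ if $a$ is involved in a member of $A$.

\begin{definition}[Hooks]
A \emph{hook} of $A$ is a tuple $(\rho,\tau,a,b)$ such that $\tau\in F(A)$, the participants $a$ and $b$ form a marked pair of $\tau$, and $\rho\in F_b(A)$ with $\rho\prec\tau$. Here $a$ may be the man or the woman of the pair. The \emph{weight} of the hook is $g(i)$, where $i$ is the rank of $\tau$ in $F_a(A)$. We say that the hook has \emph{source} $\rho$, that it \emph{uses} the pair $\{a,b\}$, and that it is \emph{received} by $a$ at the antichain $A\cup\{\rho\}$.
\end{definition}

Let $T(A)$ be the total weight of the hooks of $A$, and let $\Rec(A,a)$ be the total weight received by $a$ at $A$. Adding the source multiplies the weight of the antichain by $z$, so
\begin{equation}\label{eq:balance}
z\,\EE\,T(A)=\EE\sum_a\Rec(A,a).
\end{equation}
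We bound the left side from below and the right side from above.

\begin{lemma}[Total weight]\label{lem:total}
For every antichain $A$, we have $T(A)\ge\sum_a\sum_{i=0}^{L_a(A)-1}i\,g(i)$.
\end{lemma}

\begin{proof}
Let $\{a,b\}$ be a marked pair of a free rotation $\tau$, and let $i$ and $j$ be the ranks of $\tau$ in $F_a(A)$ and $F_b(A)$. This pair is used by $j$ hooks of weight $g(i)$ and by $i$ hooks of weight $g(j)$. Since $g$ is decreasing, $(j-i)(g(i)-g(j))\ge0$, that is,
\[
j\,g(i)+i\,g(j)\ge i\,g(i)+j\,g(j).
\]
Sum over all $\tau$ and all of their marked pairs.
\end{proof}

\begin{lemma}[Received weight]\label{lem:received}
Fix an antichain $A$ and a participant $a$. The hooks received by $a$ at $A$ all have the same source $\rho$. They use distinct pairs, and their weights are values of $g$ at distinct integers that are at least $L_a(A)$. Consequently,
\[
\Rec(A,a)\le\ell\,G(L_a(A)).
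\]
None of these hooks uses a pair created or broken by $\rho$. If $a$ is involved in a member of $A$, then that member is the source, and if $a$ is marked in it, then every weight is at most $g(1)$.
\end{lemma}

\begin{proof}
Let $(\rho,\tau,a,b)$ and $(\rho',\tau',a,b')$ be two such hooks. Both $\tau$ and $\tau'$ involve $a$, so we may assume $\tau\preceq\tau'$. Then $\rho\prec\tau'$. As $\tau'$ is free for $A\setminus\{\rho'\}$, it follows that $\rho=\rho'$.

The rotation $\tau$ determines $b$. By the no-return property, $b$ also determines $\tau$. Distinct hooks therefore use distinct pairs and have distinct ranks in $F_a(A\setminus\{\rho\})$. There are at most $\ell$ of them, because $b$ is marked in $\rho$ and is on the opposite side from $a$. Every member of $F_a(A)$ belongs to $F_a(A\setminus\{\rho\})$. It lies strictly below $\tau$, since otherwise it would lie above $\rho$. Thus all ranks are at least $L_a(A)$, and Lemma~\ref{lem:weights}(ii) gives the displayed bound.

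The pair $\{a,b\}$ is created by $\tau\succ\rho$, so $\rho$ neither creates nor breaks it. A member of $A$ involving $a$ is comparable with $\tau$ and hence must be $\rho$. Finally, if $a$ is marked in $\rho$, then $\rho$ is a member of $F_a(A\setminus\{\rho\})$ below $\tau$, so the rank of $\tau$ is at least one.
\end{proof}

\subsection{Bounding the Expected Size}

The participants of the rotations in $A$ need separate accounting.

\begin{definition}[Excess]
The \emph{excess} of $\rho\in A$ is
\[
e(A,\rho)=\sum_{a\text{ marked in }\rho}\Rec(A,a)+\sum_{a\text{ unmarked in }\rho}\bigl(\Rec(A,a)-\ell K\bigr),
\]
where both sums range over the participants of $\rho$.
\end{definition}

By Lemma~\ref{lem:received}, every term of the second sum is at most zero. A hook counted in the first sum uses a pair whose two members are both marked in $\rho$.

\begin{lemma}[Hook inequality]\label{lem:hook}
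We have
\[
(\ell+\ell zK)\,\EE|A|\le zKn+\frac{z}{2\ell}\,\EE\sum_{\rho\in A}e(A,\rho).
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of participants that are not marked in any member of $A$. Then $|U|=2n-2\ell|A|$. Write $L_a=L_a(A)$, and recall that $L_a=0$ outside $U$. Lemma~\ref{lem:total}, equation~\eqref{eq:balance}, and Lemma~\ref{lem:received} give
\[
z\,\EE\sum_{a\in U}\sum_{i=0}^{L_a-1}i\,g(i)\le\ell\,\EE\sum_{a\in U}G(L_a)+\EE\sum_{\rho\in A}e(A,\rho).
\]
Sum Lemma~\ref{lem:weights}(iii) with $L=L_a$ over $a\in U$, take expectations, and apply this inequality. We obtain
\[
2\ell\,\EE|F(A)|=\EE\sum_{a\in U}L_a\le K\bigl(2n-2\ell\,\EE|A|\bigr)+\frac1\ell\,\EE\sum_{\rho\in A}e(A,\rho).
\]
Now multiply by $z/2$ and use Lemma~\ref{lem:occupancy}.
\end{proof}

\paragraph{The backward direction.} The proofs above use only the participant chains and the no-return property. Both are preserved if we reverse the poset and exchange the words ``created'' and ``broken''. In this \emph{backward} direction, we mark the broken pairs $(m_2,w_1),\dots,(m_{\ell+1},w_\ell)$ of each rotation. The random antichain is the same in the two directions, and all lemmas of this section hold in both. We write $e^+$ for the forward excess and $e^-$ for the backward excess.

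\section{The Width-Dependent Bound}\label{sec:width}

In this section, we take $d=1$ and use only the forward direction.

\begin{theorem}[Weighted bound]\label{thm:weighted}
If every rotation has length at least $\ell$, then for every $z>0$,
\[
\alpha(z)\le\sqrt{\frac{\pi z}{2\ell}}\qquad\text{and}\qquad Z(z)\le\exp\Bigl(n\sqrt{2\pi z/\ell}\Bigr).
\]
\end{theorem}

\begin{proof}
A participant marked in $\rho\in A$ receives no hook through his or her own marked pair. By Lemma~\ref{lem:received}, this participant receives at most $\ell-1$ hooks, each of weight at most $g(0)=K$. Thus $e^+(A,\rho)\le2\ell(\ell-1)K$, and Lemma~\ref{lem:hook} gives
\[
\alpha(z)\le\frac{zK}{\ell+zK}=\frac{yK}{1+yK},\qquad y=\frac z\ell.
\]
We have $K=1+h(1)$ by \eqref{eq:recurrence}. Since $(1-t)e^t\le e^{-t^2/2}$ on $[0,1]$, Lemma~\ref{lem:weights}(i) gives $h(1)\le\sqrt{\pi N/2}$, where $N=1/y$. Put $\beta=\sqrt{\pi y/2}$. Then $yK\le y+\beta\le\beta^2+\beta$, and so
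\[
\alpha(z)\le\frac{\beta+\beta^2}{1+\beta+\beta^2}\le\beta.
\]
The bound on $Z(z)$ follows from Lemma~\ref{lem:occupancy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $z=2\ell k^2/(\pi n^2)$. Since $k\le n/\ell$, we have $z<1$. The number of antichains of size at most $k$ is therefore at most
\[
z^{-k}Z(z)\le z^{-k}e^{2k}=\Bigl(\frac{\pi e^2}{2}\cdot\frac{n^2}{\ell k^2}\Bigr)^k,
\]
and $\pi e^2/2<11.61$. For the last assertion, take $k=\omega$.
\end{proof}

\section{The \texorpdfstring{$2.9^n$ and $2.3^n$}{2.9\string^n and 2.3\string^n} Bounds}\label{sec:constants}

We now take $d=\ell\in\{2,3\}$. The case $\ell=2$ covers all instances, and the case $\ell=3$ covers all instances without swaps. With this choice, $\ell K=g(0)+\dots+g(\ell-1)$.

\subsection{Bounding the Excess}

\begin{lemma}\label{lem:excess2}
If $d=\ell=2$, then $e^+(A,\rho)\le0$ for all $\rho\in A$.
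\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:received} throughout. If $\rho$ is a swap, it creates or breaks each of the four pairs among its participants, so they receive no hooks.

Suppose that $\rho$ has length $r\ge3$. The only pair of marked participants that $\rho$ neither creates nor breaks is $(m_1,w_2)$. The marked participants thus receive at most two hooks, of total weight at most $2g(1)$. The man $m_3$ is unmarked and $\rho$ breaks $(m_3,w_2)$, so he receives at most one hook. His term in the excess is at most $g(0)-2K=-g(1)$. The same holds for the unmarked woman $w_r$, since $\rho$ breaks $(m_1,w_r)$. All remaining terms are at most zero.
\end{proof}

\begin{lemma}\label{lem:excess3}
If $d=\ell=3$, then $e^+(A,\rho)+e^-(A,\rho)\le6g(1)$ for all $\rho\in A$.
\end{lemma}

\begin{proof}
Consider the hooks with source $\rho$ that are received at $A$. A pair used by a forward hook is created above $\rho$, and a pair used by a backward hook is broken below $\rho$. By the no-return property, no pair is used in both directions. Each pair is therefore used by at most two hooks, one received by each of its members.

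If $\rho$ has length three, all of its participants are marked in both directions. Exactly three pairs among them are neither created nor broken by $\rho$. They are used by at most six hooks, each of weight at most $g(1)$.

Suppose that $\rho$ has length at least four. The marked women are $w_1,w_2,w_3$ in both directions. The marked men are $m_1,m_2,m_3$ in the forward direction and $m_2,m_3,m_4$ in the backward direction. A hook received by a marked participant must use one of the following pairs.
\begin{center}
\begin{tabular}{l|l}
Direction & Pairs\\ \hline
either & $(m_2,w_3)$, $(m_3,w_1)$\\
backward only & $(m_4,w_1)$, $(m_4,w_2)$\\
forward only & $(m_1,w_2)$, $(m_1,w_3)$
\end{tabular}
\end{center}
The first row contributes at most $4g(1)$.

Suppose that $j\in\{0,1,2\}$ pairs of the second row are used by backward hooks. These hooks contribute at most $2j\,g(1)$. In the forward direction, $m_4$ is unmarked. He receives no forward hook through those $j$ pairs or through the broken pair $(m_4,w_3)$, so he receives at most $2-j$ forward hooks. His term in $e^+$ is thus at most $-\sum_{i=2-j}^{2}g(i)$. For $j=0,1,2$, the two contributions add up to at most
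\[
-g(2),\qquad g(1)-g(2),\qquad 3g(1)-g(0)-g(2),
\]
respectively. Each of these is at most $g(1)$; for the last one, we use the convexity of $g$.

In the same way, the third row and the term of $m_1$ in $e^-$ together contribute at most $g(1)$. Here $m_1$ is unmarked in the backward direction, and the excluded pair is the created pair $(m_1,w_1)$. All remaining terms are at most zero.
\end{proof}

\begin{lemma}\label{lem:alpha}
If $d=\ell\in\{2,3\}$, then
\[
\alpha(z)\le\frac{zK}{\ell+c(z)\,zK},\qquad\text{where}\quad
c(z)=\begin{cases}2&\text{if }\ell=2,\\[2pt] 3-\dfrac{3h(1)}{2K}&\text{if }\ell=3.\end{cases}
\]
\end{lemma}

\begin{proof}
For $\ell=2$, combine Lemmas~\ref{lem:hook} and~\ref{lem:excess2}. For $\ell=3$, average Lemma~\ref{lem:hook} over the two directions and apply Lemma~\ref{lem:excess3}. This gives
\[
(3+3zK)\,\EE|A|\le zKn+\tfrac12\,z\,g(1)\,\EE|A|.
\]
Here $g(1)=3h(1)\le K$ by convexity. Hence $c(z)\ge5/2$, and the claim follows by rearranging.
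\end{proof}

\subsection{Integrating the Bound}

The next lemma reduces the integration to the evaluation of $h$ at a few values of $z$.

\begin{lemma}[Monotonicity]\label{lem:monotone}
If $d=\ell\in\{2,3\}$, then $\sqrt z\,K$ and $c(z)$ are nondecreasing functions of $z$.
\end{lemma}

\begin{proof}
Here $N=1/(\ell z)$. Sum the second integral of Lemma~\ref{lem:weights}(i) over $i<\ell$ and substitute $\varphi(r)=u^2/2$, so that $(1-e^{-r})\,dr=u\,du$. With $\psi(u)=u/(1-e^{-r/\ell})$, we get
\[
K=N\int_0^\infty\psi(u)e^{-Nu^2/2}\,du,\qquad\text{and hence}\qquad
\sqrt z\,K=\frac1{\sqrt\ell}\int_0^\infty\psi\bigl(v\sqrt{\ell z}\bigr)e^{-v^2/2}\,dv.
\]
It suffices to show that $\psi$ is nondecreasing. By logarithmic differentiation with respect to $r$, this amounts to
\[
\ell\,(e^{r/\ell}-1)(1-e^{-r})\ge2\varphi(r).
\]
The left side is larger for $\ell=2$ than for $\ell=3$, so let $\ell=3$ and put $q=e^{r/3}\ge1$. The difference of the two sides is $3q-1-3q^{-2}+q^{-3}-6\log q$. It vanishes at $q=1$, and its derivative is $3(q-1)^3(q+1)/q^4\ge0$.

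For $\ell=2$, the function $c$ is constant. For $\ell=3$, the ratio $K/h(1)$ is the mean of $e^{r/3}+1+e^{-r/3}$ under the density on $(0,\infty)$ proportional to $e^{-r/3-N\varphi(r)}$. Its derivative with respect to $N$ is minus the covariance of this function with $\varphi$. Both functions are increasing, so the covariance is nonnegative. Thus $K/h(1)$ is nondecreasing in $z$, and so is $c(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
Write $z=s^2$. By Lemma~\ref{lem:occupancy}, $\log|\Omega|=n\int_0^12\alpha(s^2)\,ds/s$. Suppose that $\sqrt z\,K\le B$ and $c(z)\ge c>0$ for $s_1<s\le s_2$. Then Lemma~\ref{lem:alpha} gives $\alpha(s^2)\le Bs/(\ell+cBs)$ on this interval, and therefore
\begin{equation}\label{eq:piece}
\int_{s_1}^{s_2}\frac{2\alpha(s^2)}{s}\,ds\le\frac2c\,\log\frac{\ell+cBs_2}{\ell+cBs_1}.
\end{equation}
By Lemma~\ref{lem:monotone}, it is enough to check $B$ at the right endpoint and $c$ at the left endpoint. Appendix~\ref{app:numerics} does this for five intervals covering $[0,1]$. The resulting sums give
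\[
\frac{\log|\Omega|}{n}\le1.0583<\log2.9\quad(\ell=2),\qquad
\frac{\log|\Omega|}{n}\le0.8302<\log2.3\quad(\ell=3).
\]
Finally, suppose that the width is at most $n/7$. Theorem~\ref{thm:main} with $\ell=2$ and $k=n/7$ gives $|\Omega|\le294^{n/7}<2.3^n$, since $2.3^7>340$.
\end{proof}

\section{The Matching Lower Bound}\label{sec:lower}

We construct an instance whose rotation poset consists of $\omega$ long, mutually incomparable chains.

\subsection{From Schedules to Instances}

\begin{definition}[Schedule]
A \emph{schedule} on $r$ men and $r$ women consists of a perfect matching and a nonempty sequence of cyclic exchanges of partners, performed one after another, such that
\begin{itemize}
\item no pair is created after it has been broken, and
\item any two consecutive exchanges have a man in common.
\end{itemize}
The initial matching and the matchings obtained after each exchange are its \emph{states}.
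\end{definition}

\begin{lemma}\label{lem:realize}
Take $\omega$ schedules on disjoint sets of participants, together with any number of fixed couples. There are preferences for which the stable matchings are exactly the matchings obtained by choosing one state from each schedule and keeping the fixed couples. The rotations are the exchanges, and the rotation poset has width $\omega$.
\end{lemma}

\begin{proof}
Each man lists his partners in chronological order, and each woman lists hers in reverse chronological order. All other participants follow in any order. In a choice of states, a man prefers to his current partner only his earlier partners, and each of them now has a later partner, whom she prefers to him. Every choice of states is therefore stable. In particular, every pair occurring in a schedule belongs to a stable matching.

Conversely, let $\mu$ be stable. The final states give every woman her first choice. By Theorem~\ref{thm:facts}(iii), every man does at least as well in $\mu$ as in the final states. Thus $\mu$ uses only scheduled pairs and fixed couples. Say that a participant has \emph{passed} an exchange in which he or she takes part if the partner in $\mu$ is the one given by that exchange or a later one.

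Suppose that an exchange breaks $(m,w)$ and creates $(m',w)$, and that $m$ has passed it. Then $m$ prefers $w$ to his partner, so stability implies that $w$ has passed it. Either $w$ is matched to $m'$, or she prefers her partner to $m'$. In the second case, $m'$ prefers $w$ to his partner by Theorem~\ref{thm:facts}(iii). In both cases, $m'$ has passed the exchange. Going around the cycle, we see that an exchange is passed by all of its men or by none. Consecutive exchanges share a man, so the passed exchanges form an initial segment of each schedule. Hence $\mu$ is a choice of states.

The lattice of stable matchings is thus a product of $\omega$ nontrivial chains, and its cover relations are the single exchanges. This gives the last assertion.
\end{proof}

\subsection{Long Schedules}

\begin{lemma}\label{lem:schedule}
For all integers $r\ge\ell\ge2$, there is a schedule on at most $r$ men and $r$ women that has at least $r^2/(8\ell)$ states and whose exchanges all have length at least $\ell$.
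\end{lemma}

\begin{proof}
Put $q=\ell-1$. First suppose that $r<4q$. Index both sides by $\mathbb Z_r$, and let state $j$ match man $i$ to woman $i+j$, for $0\le j<r$. Every exchange has length $r\ge\ell$, and there are $r>r^2/(4\ell)$ states.

Now suppose that $r\ge4q$. Let
\[
t=\Bigl\lceil\frac r{2q}\Bigr\rceil,\qquad p=qt,\qquad H=\min\{p-1,\,r-p\}.
\]
Since $r/2\le p<r/2+q$, we have $H\ge r/2-q\ge r/4$. Take $p$ men indexed by $\mathbb Z_p$, whom we call the \emph{ring}, and $H$ further men, whom we call \emph{carriers}. Start from any perfect matching of these $p+H\le r$ men to as many women.

A \emph{step} involves a carrier and $q$ consecutive men of the ring. The first of these men takes the partner of the carrier, each of the others takes the partner of his predecessor, and the carrier takes the partner of the last. This is a cyclic exchange of length $\ell$. A \emph{tour} from $s$ consists of $t$ steps by one carrier, visiting the men $s,s+1,\dots,s+p-1$ in this order. The carriers make one tour each, and the $j$th carrier starts from $-j$.

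Consecutive steps of a tour share the carrier. Each tour starts at the last man visited by the preceding tour, so consecutive steps of different tours also share a man.

It remains to check that no pair recurs. In a tour from $s$, the initial partner of the carrier moves to man $s$. The partner of man $s-1$ moves to the carrier and stays with him for good. Every other woman in the ring moves to the next man of the ring, possibly by way of the carrier. The partners of each carrier are therefore distinct. Each woman is matched to a run of at most $H+1\le p$ consecutive men of the ring, and these are distinct as well.

We have obtained a schedule with $tH\ge r^2/(8q)$ exchanges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=\lfloor n/\omega\rfloor\ge\ell$. Since $r\ge2$, we have $r\ge2n/(3\omega)$. Apply Lemma~\ref{lem:realize} to $\omega$ copies of the schedule from Lemma~\ref{lem:schedule}, and make the unused participants into fixed couples. Then
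\[
|\Omega|\ge\Bigl(\frac{r^2}{8\ell}\Bigr)^\omega\ge\Bigl(\frac{n^2}{18\,\ell\,\omega^2}\Bigr)^\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
With $\ell=2$, Theorems~\ref{thm:main} and~\ref{thm:lower} show that the first maximum is $2\omega\log(n/\omega)+O(\omega)$. For the second, Theorem~\ref{thm:main} with $k=n/\ell$ gives $|\Omega|\le(12\ell)^{n/\ell}$. Theorem~\ref{thm:lower} with $\omega=\lfloor n/\ell\rfloor$ gives an instance with $|\Omega|\ge(\ell/18)^{\lfloor n/\ell\rfloor}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In Sections~\ref{sec:width} and~\ref{sec:lower}, we showed that the maximum number of stable matchings with width $\omega$ and rotation lengths at least $\ell$ is $\bigl(\Theta(n^2/(\ell\omega^2))\bigr)^\omega$, with absolute implied constants. In Section~\ref{sec:constants}, we obtained the bound $2.9^n$ for all instances and the conjectured bound $2.3^n$ for instances without swaps or with $\omega\le n/7$.

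The conjecture of~\cite{KWY26} is still open for instances that have both swaps and width greater than $n/7$. These include the Irving--Leather instances, which give the best known lower bound. A hook follows the chain of a single participant, so our count ignores precedence relations that arise only through longer paths in the poset. Taking those paths into account is a natural next step. It would also be interesting to find the best constant in Theorem~\ref{thm:main} as $\omega/n\to0$.

\section*{AI Disclosure}

This paper was written by an AI system. The proofs and the numerical values in Appendix~\ref{app:numerics} have not been checked by software.

\appendix

\section{Numerical Certificates for the Two Bases}\label{app:numerics}

For $d=\ell$ and $z=s^2$, the series in \eqref{eq:weights} is
\[
h(i)=\sum_{k\ge0}\prod_{j=0}^k\frac1{1+s^2(i+\ell j)}.
\]
Every term decreases when $s$, $i$, or $\ell$ increases. For $s=1/3$, $i=0$, and $\ell=2$, the term with $k=14$ is less than $3\cdot10^{-6}$, and each later term is less than a quarter of its predecessor. In all cases below, the terms with $k\le13$ therefore determine $h(i)$ to within $4\cdot10^{-6}$. Adding them gives the following values, each with error less than $10^{-4}$.

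\begin{center}
\begin{tabular}{c|cc|ccc}
 & \multicolumn{2}{c|}{$\ell=2$} & \multicolumn{3}{c}{$\ell=3$}\\
$s$ & $h(0)$ & $h(1)$ & $h(0)$ & $h(1)$ & $h(2)$\\ \hline
$1/3$ & $3.0481$ & $2.4651$ & $2.5746$ & $2.1429$ & $1.8212$\\
$1/2$ & $2.1945$ & $1.5648$ & $1.8924$ & $1.3991$ & $1.0953$\\
$2/3$ & $1.7859$ & $1.1089$ & $1.5731$ & $1.0152$ & $0.7369$\\
$5/6$ & $1.5546$ & $0.8328$ & $1.3968$ & $0.7768$ & $0.5283$\\
$1$   & $1.4107$ & $0.6487$ & $1.2896$ & $0.6137$ & $0.3956$
\end{tabular}
\end{center}

Recall that $K=h(0)+\dots+h(\ell-1)$. In the next table, $B$ is an upper bound on $sK$ at the right endpoint of the interval, and $c$ is a lower bound on $c(s^2)$ at the left endpoint. For $\ell=3$ on the first interval, we use the bound $c(z)\ge5/2$ from the proof of Lemma~\ref{lem:alpha}. The column $J$ is the right side of \eqref{eq:piece}, rounded upward.

\begin{center}
\begin{tabular}{c|ccc|ccc}
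 & \multicolumn{3}{c|}{$\ell=2$} & \multicolumn{3}{c}{$\ell=3$}\\
$[s_1,s_2]$ & $B$ & $c$ & $J$ & $B$ & $c$ & $J$\\ \hline
$[0,1/3]$   & $1.838$ & $2$ & $0.4780$ & $2.180$ & $2.500$ & $0.3788$\\
$[1/3,1/2]$ & $1.880$ & $2$ & $0.1762$ & $2.194$ & $2.508$ & $0.1386$\\
$[1/2,2/3]$ & $1.930$ & $2$ & $0.1517$ & $2.217$ & $2.521$ & $0.1183$\\
$[2/3,5/6]$ & $1.990$ & $2$ & $0.1333$ & $2.252$ & $2.541$ & $0.1032$\\
$[5/6,1]$   & $2.060$ & $2$ & $0.1191$ & $2.300$ & $2.568$ & $0.0913$\\ \hline
Total & & & $1.0583$ & & & $0.8302$
\end{tabular}
\end{center}

Since $\log2.9>1.0647$ and $\log2.3>0.8329$, these totals give the two inequalities used in the proof of Theorem~\ref{thm:constants}.

\end{document}
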